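\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A sharp LAN criterion for noisy fractional Brownian motion]{A sharp LAN criterion for fractional Brownian motion with noise of unknown order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractional Brownian motion is observed on a regular grid through finitely many independent Gaussian noises whose amplitudes and real orders are unknown. For arbitrary sequences of sampling steps and noise levels, we prove that the model is locally asymptotically normal if and only if an explicit effective sample size $r_n$ tends to infinity. The likelihood expansion holds for finite samples, uniformly in the parameter and in the sampling scheme, with a remainder of order $r_n^{-1/2}$. We compute the efficient variance of the Hurst index below, at and above a phase transition. We also show that the global maximum likelihood estimator is efficient under a growth condition on $r_n$ which, for power-law schemes, is equivalent to $r_n\to\infty$. The main tool is a trace inequality for Toeplitz matrices that has no $n^{\epsilon}$ loss.
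\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 62F12, 62M15, 60G22, 47B35.

\noindent\textbf{Keywords}: Fractional Brownian motion; LAN property; High-frequency data; Toeplitz matrices; Christoffel function; Maximum likelihood.

\section{Introduction}

This paper determines when a fractional Brownian motion, sampled on a grid and hidden behind Gaussian noise of unknown regularity, gives rise to a regular statistical experiment. The data are
\begin{equation}\label{eq:model}
X^n_i=\sigma W^H_{i\Delta_n}+\sum_{j=1}^m\tau_j\nu_{n,j}Y^j_i,\qquad i=0,\dots,n.
\end{equation}
Here $W^H$ is a fractional Brownian motion with Hurst index $H$, and $Y^j$ is a Gaussian noise of order $K_j>-3/2$, meaning that the spectral density of its increments behaves like $|\lambda|^{2K_j+2}$ at the origin. The step $\Delta_n$ and the levels $\nu_{n,j}$ form the sampling scheme. All of $H$, $\sigma$, $K_j$ and $\tau_j$ may be unknown.

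Szymanski and Takabatake \cite{ST} proved local asymptotic normality (LAN) for $(H,\sigma,\tau)$ when there is one noise, a moving average of known integer order $K\ge0$. They require that $\Delta_n$ and $\nu_n$ be powers of $n$, that $\nu_n\Delta_n^{-H}\to\infty$, and that the rate for $H$ be polynomial. They remark that LAN extends to non-integer orders but that estimation then calls for new methods, and they leave the range $-3/2<K<-1/2$ open.

Our main result replaces these hypotheses by one condition that is both necessary and sufficient. Let $w_j(\lambda)$ be the share of the $j$-th term of \eqref{eq:model} in the spectral density of the increments, where $j=0$ refers to $W^H$. If the terms have distinct spectral exponents, then for every sampling scheme
\begin{equation}\label{eq:criterion}
\text{LAN holds}\quad\Longleftrightarrow\quad r_n:=\min_{0\le j\le m}\;n\int_0^\pi w_j(\lambda)^2\dd\lambda\longrightarrow\infty .
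\end{equation}
Sufficiency follows from a finite-sample expansion whose remainder is $O(r_n^{-1/2})$, with a constant that depends neither on the parameter nor on the scheme. In the model of \cite{ST}, with $K$ known or not, \eqref{eq:criterion} reads
\begin{equation}\label{eq:window}
n^{-1/4}\ll\nu_n\Delta_n^{-H}\ll n^{H+K+1/2}.
\end{equation}
We then prove that the global maximum likelihood estimator is efficient. For power-law schemes this needs nothing beyond \eqref{eq:criterion}. For other polynomially bounded schemes we need $r_n\gg(\log\log n)^2$.

For a spectral density that does not depend on $n$, the likelihood theory is due to \cite{Dahlhaus,LRR,CGLL}; see also \cite{TYZ}, and \cite{AM} for an application to sums of fractional Brownian motions. Under high-frequency sampling, Brouste and Fukasawa \cite{BF} showed that non-diagonal rate matrices are needed, and Simas and Wallin \cite{SW} recently treated scale and roughness for Gaussian fields. With white noise, the optimal rates for $H$ were found in \cite{GH,Szymanski}. Sabel and Schmidt-Hieber \cite{SSH} allowed correlated noise with $\sigma$ as the only unknown, and found a phase transition in its Fisher information. For the sum of $W^H$ and a Brownian motion, LAN was obtained in \cite{CK} from continuous data. From discrete data it was obtained in \cite{Cai} for $H<3/4$, in \cite{CS} for $H>3/4$ and in \cite{CSXZ} for $H=3/4$.

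The most general earlier result that we know of is that of Chong and Mies \cite{CM}. They give sufficient conditions for LAN in stationary Gaussian arrays, and for the existence of an efficient root of the likelihood equation. Among their applications is the sum of two fractional Brownian motions on a fixed interval, with unknown indices less than $1/4$ apart. We take from them the principle that the pre-asymptotic Whittle information determines the rates. Their conditions, like those of \cite{ST}, require the information to grow at least as a power of $n$. None of the results above gives a necessary and sufficient condition over general schemes or a uniform finite-sample remainder, as far as we know.

The polynomial requirement in \cite{ST} comes from Toeplitz trace approximations in the tradition of \cite{FT,Dahlhaus}, whose errors contain a factor $n^\epsilon$. We instead write the Fisher information as an integral against a Christoffel--Darboux kernel, which gives an error that is small at each frequency $\lambda\gg1/n$. The ingredients come from the theory of orthogonal polynomials. Estimating Christoffel functions through peaking polynomials is classical \cite{MNT,MT}, the comparison of kernels by orthogonality follows Lubinsky \cite{Lubinsky}, and the link between concentration of the kernel and variances is used by Breuer and Duits \cite{BD}. We prove the uniform versions that we need. Our study of the estimator follows the method of Ibragimov and Has'minskii \cite{IH}.

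Section~\ref{sec:model} describes the model. Section~\ref{sec:LAN} states the LAN results and the efficiency bounds, and Section~\ref{sec:MLE} treats estimation. The proofs are in the appendices.

\section{Notation and Statistical Model}\label{sec:model}

\subsection{Statistical Model}
Fix $m\ge1$ and compact intervals $\Theta_0\subset(0,1)$ and $\Theta_1,\dots,\Theta_m\subset(-3/2,\infty)$ with non-empty interiors. The parameter, of dimension $d=2m+2$, is
\[
\theta=(H,\log\sigma,K_1,\log\tau_1,\dots,K_m,\log\tau_m)\in\Theta:=\prod_{j=0}^m(\Theta_j\times\R).
\]
The sequences $W^H,Y^1,\dots,Y^m$ are independent, centered and Gaussian, with stationary increments. As in \cite{ST}, the experiment is that of the vector $\mathbf Z_n=(X^n_i-X^n_{i-1})_{1\le i\le n}$, whose law we denote by $\PP^n_\theta$. The unit increments of $W^H$ have spectral density
\[
f_H(\lambda)=2c_H(1-\cos\lambda)\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-1-2H},\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
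\]
Those of $Y^j$ have spectral density $g_j(K_j,\lambda)=|\lambda|^{2K_j+2}b_j(K_j,\lambda)$, where $b_j$ is known, positive and even in $\lambda$. Set
\[
\alpha_0=2H-1,\quad s_0=\log(\sigma^2\Delta_n^{2H}),\qquad \alpha_j=-2K_j-2,\quad s_j=\log(\tau_j^2\nu_{n,j}^2)\quad(j\ge1).
\]

\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}[(1)]
\item For $k\le2$, $\partial_K^k\log b_j$ is continuous on $\Theta_j\times[0,\pi]$. For $k\le1$, $\lambda\,\partial_\lambda\partial_K^k\log b_j$ is continuous and bounded on $\Theta_j\times(0,\pi]$.
\item The ranges $A_0,\dots,A_m\subset(-\infty,1)$ of $\alpha_0,\dots,\alpha_m$ are pairwise disjoint.
\item $\Delta_n>0$ is known, and $\log\nu_{n,j}$ is a known affine function of $K_j$, possibly constant.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. For a local statement, (2) only says that the true exponents are distinct. Nothing is assumed about the dependence of $\Delta_n$ and $\nu_{n,j}$ on $n$.

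There are two basic examples. The choice $g_j=(2(1-\cos\lambda))^{K_j+1}$ gives fractionally differenced white noise, which for integer $K_j\ge0$ is the noise of \cite{ST}. The choice $g_j=f_{H'}$ and $\nu_{n,j}=\Delta_n^{H'}$, with $H'=-K_j-1/2$, gives a second fractional Brownian motion. It satisfies (1), as one sees by termwise differentiation of
\[
|\lambda|^{2H-1}f_H(\lambda)=c_H\frac{2(1-\cos\lambda)}{\lambda^2}\Big(1+\sum_{k\ne0}\Big|\frac{\lambda}{\lambda+2\pi k}\Big|^{1+2H}\Big).
\]
The same formula shows that the signal and the noises can be treated alike. The spectral density of $\mathbf Z_n$ is
\begin{equation}\label{eq:h}
h=\sum_{j=0}^mh_j,\qquad h_j(\lambda)=e^{s_j}F_j(\alpha_j,\lambda),\qquad F_j(\alpha,\lambda)=|\lambda|^{-\alpha}e^{\beta_j(\alpha,\lambda)},
\end{equation}
where each $\beta_j$ has the regularity required of $\log b_j$ in (1). By (3), the map $\theta\mapsto(\alpha_j,s_j)_{0\le j\le m}$ is affine and invertible.

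\subsection{Notation}
\begin{itemize}
\item $\Sigma_n(f)=\big(\int_{-\pi}^\pi e^{\mathrm i(k-l)\lambda}f(\lambda)\dd\lambda\big)_{1\le k,l\le n}$, so that $\mathbf Z_n\sim\mathcal N(0,\Sigma_n(h))$. The log-likelihood is $\ell_n(\theta)$.
\item $c$ and $C$ are positive constants that may change from line to line. They depend only on $m$, the intervals $\Theta_j$ and the functions $b_j$. We write $a\asymp b$ for $cb\le a\le Cb$. In asymptotic statements at a fixed $\theta$, constants may also depend on $\theta$.
\item A prime on a function of the frequency denotes its derivative. A tilde marks quantities computed at a second parameter $\tilde\theta$.
\end{itemize}

\section{Local Asymptotic Normality}\label{sec:LAN}

\subsection{Choice of Rate Matrices}
We use the definition with convergent sequences, as in \cite[Chapter~7]{vdV}.

\begin{definition}\label{def:LAN}
The model is LAN at an interior point $\theta$ if there are invertible matrices $\Psi_n$, a positive definite matrix $\mathcal I$, and random vectors $\zeta_n$ converging in law to $\mathcal N(0,\mathcal I)$ under $\PP^n_\theta$, with the following property. Whenever $u_n\to u$, we have $\theta+\Psi_nu_n\in\Theta$ for large $n$, and
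\[
\ell_n(\theta+\Psi_nu_n)-\ell_n(\theta)=u^\top\zeta_n-\tfrac12u^\top\mathcal Iu+o_{\PP^n_\theta}(1).
\]
\end{definition}

Let $w_j=h_j/h$. The effective sample sizes and the Whittle information are
\[
r_{n,j}=n\int_0^\pi w_j^2\dd\lambda,\qquad r_n=\min_jr_{n,j},\qquad \J_n=\frac n{2\pi}\int_0^\pi(\partial_\theta\log h)(\partial_\theta\log h)^\top\dd\lambda .
\]
All of them depend on $\theta$. Let $\Pi_j$ be the probability measure on $(0,\pi]$ with density $nw_j^2/r_{n,j}$. Let $\mu_j$ and $L_j$ be the mean and the standard deviation of $\phi_j:=\partial_\alpha\log F_j(\alpha_j,\cdot)$ under $\Pi_j$. A displacement $v\in\R^d$ of $\theta$ changes $(\alpha_j,s_j)$ by an amount $(\dot\alpha_j,\dot s_j)$ that is linear in $v$. We put
\[
\eta_j(v)^2=(\dot s_j+\mu_j\dot\alpha_j)^2+L_j^2\dot\alpha_j^2 .
\]

\begin{proposition}\label{prop:rate}
For all $n$, all schemes, all $\theta\in\Theta$ and all $v\in\R^d$, we have $L_j\ge c$ and
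\[
v^\top\J_nv\asymp\sum_{j=0}^mr_{n,j}\,\eta_j(v)^2 .
\]
\end{proposition}

In particular $\J_n$ is invertible, and we take
\[
\Phi_n=\J_n^{-1/2},\qquad\zeta_n=\Phi_n\,\partial_\theta\ell_n(\theta).
\]
For the signal, $\eta_0(v)^2=4(v_2+(\log\Delta_n+\mu_0)v_1)^2+4L_0^2v_1^2$. Thus $\log\Delta_n+\mu_0$ plays the part of the shear in the non-diagonal rate matrices of \cite{BF,ST}.

\subsection{Local Asymptotic Normality Property}
We begin with the finite-sample expansion.

\begin{theorem}\label{thm:expansion}
For all $n$, all schemes and all $\theta\in\Theta$ such that $r_n\ge1$, the following hold.
\begin{enumerate}[(1)]
\item For every unit vector $u$, $|\operatorname{Var}^n_\theta[u^\top\zeta_n]-1|\le Cr_n^{-1/2}$. The Kolmogorov distance between the law of $u^\top\zeta_n$ under $\PP^n_\theta$ and $\mathcal N(0,1)$ is at most $Cr_n^{-1/2}$.
\item If $|u|\le c\,r_n^{1/4}$ and $\theta+\Phi_nu\in\Theta$, then
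\[
\E^n_\theta\Big|\ell_n(\theta+\Phi_nu)-\ell_n(\theta)-u^\top\zeta_n+\tfrac12|u|^2\Big|\le C\,\frac{|u|^2+|u|^3}{\sqrt{r_n}} .
\]
\end{enumerate}
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:LAN}
Consider any sampling scheme and any interior point $\theta$ of $\Theta$.
\begin{enumerate}[(1)]
\item The model is LAN at $\theta$ if and only if $r_n\to\infty$. One may then take $\Psi_n=\Phi_n$ and $\mathcal I=I_d$.
\item It is LAN with rate matrices tending to zero if and only if the smallest eigenvalue of $\J_n$ tends to infinity.
\item If $r_{n,j}\not\to\infty$, then the amplitude of the $j$-th term ($\sigma$ or $\tau_j$) has no consistent estimator, even when all other parameters are known.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:LAN}.

\begin{remark}\label{rem:sub}
The proofs treat each direction $v$ separately and involve only those $j$ with $\eta_j(v)\ne0$. Hence Theorem~\ref{thm:expansion} also holds when some coordinates of $\theta$ are known. One replaces $\J_n$ by the corresponding principal submatrix, and takes the minimum defining $r_n$ over the terms that contain an unknown. Theorem~\ref{thm:LAN} holds as well if these terms have unknown amplitudes. For example, when the law of the noise is known, LAN for $(H,\log\sigma)$ is equivalent to $r_{n,0}\to\infty$.
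\end{remark}

\begin{remark}\label{rem:param}
Put
\begin{equation}\label{eq:Bn}
B_n=e+\log n+|\log\Delta_n|+\max_j\max_{K_j\in\Theta_j}|\log\nu_{n,j}| .
\end{equation}
For bounded $u$ and $v=\Phi_nu$, Proposition~\ref{prop:rate} and Lemma~\ref{lem:moments}(3) give $|v_2|\le CB_nr_{n,0}^{-1/2}$. Replacing $\sigma e^{v_2}$ by $\sigma(1+v_2)$ therefore changes $u$ by $O(B_n^2r_n^{-1/2})$, and the same is true for each $\tau_j$. So LAN also holds with $\sigma,\tau_j$ in place of their logarithms if $r_n/B_n^4\to\infty$. This covers the setting of \cite{ST}, where $B_n\asymp\log n$ and $r_n$ grows polynomially.
\end{remark}

\subsection{Lower Bounds for estimating $\theta$}
Suppose that $r_n\to\infty$. By the H\'ajek--Le Cam theorem \cite[Section~II.12]{IH}, all estimators $\hat\theta_n$ and all non-negative, symmetric, quasi-convex losses $\mathsf w$ satisfy
\begin{equation}\label{eq:minimax}
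\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|u|\le R}\E^n_{\theta+\Phi_nu}\big[\mathsf w\big(\Phi_n^{-1}(\hat\theta_n-\theta)-u\big)\big]\ge\int\mathsf w\dd\mathcal N(0,I_d).
\end{equation}
The efficient variance for $H$ is thus $V_n:=[\J_n^{-1}]_{11}$, and $V_n^{-1}\asymp r_{n,0}L_0^2$ by Proposition~\ref{prop:rate}. In the rest of this section $m=1$, we drop the index of the noise, and we write
\[
\Diamond=2H+2K+1\ne0,\qquad\rho_n=\frac{\tau^2\nu_n^2}{\sigma^2\Delta_n^{2H}} .
\]

\subsubsection{Range of validity}
Since $w_0\asymp\min(1,\rho_n^{-1}\lambda^{-\Diamond})$ and $w_1\asymp\min(1,\rho_n\lambda^\Diamond)$, integration gives $r_{n,0}\asymp n\,\mathsf r(\rho_n,\Diamond)$ and $r_{n,1}\asymp n\,\mathsf r(1/\rho_n,-\Diamond)$. Here $\mathsf r(\rho,\Diamond)=1$ for $\rho\le e$, while for $\rho>e$
\[
\mathsf r(\rho,\Diamond)=\begin{cases}\rho^{-1/\Diamond}&\text{if }\Diamond>1/2,\\ \rho^{-2}\log\rho&\text{if }\Diamond=1/2,\\ \rho^{-2}&\text{if }\Diamond<1/2.\end{cases}
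\]
For $\Diamond>1/2$, LAN is therefore equivalent to $n^{-1/2}\ll\rho_n\ll n^\Diamond$, which is \eqref{eq:window}. For $\sigma W^H+\tau W^{H'}$ with $H>H'$ and $\Delta_n=1/n$, we have $\Diamond=2(H-H')$ and $\rho_n\asymp n^\Diamond$. Then LAN holds exactly when $H-H'\le1/4$. This is the complement of the range in which the law of the sum is known to be equivalent to that of $\tau W^{H'}$ \cite{Cheridito,vZ}.

\subsubsection{Optimal asymptotic variances}
For $\Diamond>0$, let $\lambda_n=\big(c_H/(\rho_nb(K,0))\big)^{1/\Diamond}$. This is asymptotically the frequency at which signal and noise have equal power.

\begin{proposition}\label{prop:variance}
Fix $\theta$ and suppose that $\rho_n\to\infty$.
\begin{enumerate}[(1)]
\item If $\Diamond>1/2$, then, with $G(s)=\Diamond^{-1}\Gamma(s/\Diamond)\Gamma(2-s/\Diamond)$,
\[
V_n^{-1}\sim\frac2\pi\,G(1)\,(\log G)''(1)\;n\lambda_n .
\]
\item If $\Diamond=1/2$, then $V_n^{-1}\sim(6\pi)^{-1}\,n\lambda_n\log^3(1/\lambda_n)$.
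\item If $\Diamond<1/2$, then
\[
V_n^{-1}\sim\frac n{2\pi\rho_n^2}\min_{t\in\R^3}\int_0^\pi\Big(\frac{\partial_Hf_H-t_1f_H}{g}-t_2-t_3\,\partial_K\log g\Big)^2\dd\lambda,
\]
and the minimum is positive.
\end{enumerate}
In cases (1) and (2) the same equivalents hold when $K$ or $\tau$ is known.
\end{proposition}

The proof is in Appendix~\ref{app:variance}. For integer $K\ge0$, case (1) is the bound given by the information matrix of \cite{ST}. Hence ignorance of $K$ costs nothing asymptotically in their setting. The variance depends on $\sigma/\tau$ through $\lambda_n$.

\section{Estimation through the Likelihood}\label{sec:MLE}

\subsection{Asymptotic Efficiency}
With $B_n$ as in \eqref{eq:Bn}, let $\hat\theta_n$ be a measurable maximizer of $\ell_n$ over the compact set
\[
\Theta^n=\{\theta\in\Theta:\ |\log\sigma|\le B_n\text{ and }|\log\tau_j|\le B_n\text{ for all }j\}.
\]
It uses no preliminary estimator and no knowledge of the regime.

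\begin{theorem}\label{thm:MLE}
Let $\theta$ be an interior point of $\Theta$ at which
\begin{equation}\label{eq:growth}
r_n/(\log B_n)^2\longrightarrow\infty .
\end{equation}
Then $\Phi_n^{-1}(\hat\theta_n-\theta)=\zeta_n+o_{\PP^n_\theta}(1)$, and this vector converges to $\mathcal N(0,I_d)$ in law and with all its moments. Equality holds in \eqref{eq:minimax} for bounded continuous losses. The same is true when some of the orders $K_j$ are known.
\end{theorem}

The proof is in Appendix~\ref{app:MLE}. We do not know whether \eqref{eq:growth} can be weakened to $r_n\to\infty$, for some estimator, over all schemes.

\subsection{Power-law schemes}
The two conditions coincide when $\Delta_n$ and the $\nu_{n,j}$ are constant multiples of powers of $n$. Indeed, then $B_n\asymp\log n$ and $s_k=\kappa_k\log n+O(1)$ for some constants $\kappa_k$. The substitution $\lambda=n^{-z}$ gives
\[
r_{n,j}\asymp\log n\int_0^\infty n^{\gamma(z)}\dd z,\qquad\gamma(z)=1-z+2\min_k\{\kappa_j-\kappa_k+(\alpha_j-\alpha_k)z\}.
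\]
The function $\gamma$ is concave, piecewise linear and tends to $-\infty$. Hence $r_{n,j}$ has order $n^{\max\gamma}$ or $n^{\max\gamma}\log n$, so it is either bounded or at least $c\log n$. We obtain the first part of the following corollary; the second is proved in Appendix~\ref{app:variance}.

\begin{corollary}\label{cor}
Under a power-law scheme, $\hat\theta_n$ is efficient at every point where the model is LAN. In particular, let $\sigma W^H+\tau W^{H'}$ be observed at the times $i/n$ in $[0,1]$, with all four parameters unknown. At an interior point with $H=H'+1/4$,
\[
\begin{pmatrix}(\log n)^{3/2}(\hat H_n-H)\\(\log n)^{1/2}(\hat\sigma_n/\sigma-1)\end{pmatrix}\longrightarrow\mathcal N\left(0,\ \frac{\pi\tau^4c_{H'}^2}{\sigma^4c_H^2}\begin{pmatrix}6&3\\3&2\end{pmatrix}\right)\quad\text{in law.}
\]
\end{corollary}

\appendix

\section{Analysis of the rate matrix}\label{app:rate}

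In the appendices the frequency is called $x$, and we write $r_j=r_{n,j}$ and $r=r_n$. By \eqref{eq:h}, we can fix an integer $M\ge1$ and $\delta\in(0,1/2]$ such that every function $h=F_j(\alpha,\cdot)$ with $\alpha\in A_j$ satisfies
\begin{equation}\label{eq:class}
|xh'(x)|\le Mh(x),\qquad h(x)\le M(y/x)^{1-\delta}h(y)\qquad(0<x\le y\le\pi).
\end{equation}
These inequalities are preserved by sums and positive multiples. They therefore hold for every spectral density of the model, whatever the scheme. We put
\[
\omega(t)=t^{\delta-1}+t^{-1/2},\qquad\Lambda_j=1+|\phi_j-\mu_j|/L_j .
\]

The first lemma says that perturbations of different terms of \eqref{eq:h} cannot cancel. Let $\mathcal V_j$ be the set of functions that are linear combinations either of $F_j(\alpha,\cdot)$ and $F_j(\tilde\alpha,\cdot)$, or of $F_j(\alpha,\cdot)$ and $\partial_\alpha F_j(\alpha,\cdot)$, for some $\alpha,\tilde\alpha\in A_j$.

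\begin{lemma}\label{lem:sep}
Let $f_j\in\mathcal V_j$ for $0\le j\le m$, and let $\varpi>0$ satisfy $|x\varpi'|\le(2M+1)\varpi$ on $(0,\pi]$. Then
\[
\sum_j\int_0^\pi\big(f_j^2+x^2f_j'^2\big)\varpi\dd x\le C\int_0^\pi\Big(\sum_jf_j\Big)^2\varpi\dd x .
\]
\end{lemma}

\begin{proof}
For $z\in(0,\pi]$ let $G^z_j(\alpha,t)=F_j(\alpha,zt)/F_j(\alpha,z)$. For some $\alpha_j,\tilde\alpha_j\in A_j$, possibly equal, and some reals $p_j,q_j$ depending on $z$, we can write
\[
f_j(zt)=p_jG^z_j(\alpha_j,t)+q_j\int_0^1\partial_\alpha G^z_j\big(\alpha_j+s(\tilde\alpha_j-\alpha_j),t\big)\dd s .
\]
The functions $\beta_j$ and $\partial_\alpha\beta_j$ are uniformly continuous on $A_j\times[0,\pi]$. So, as $z\to0$, the factors of $p_j$ and $q_j$ converge to
\[
t^{-\alpha_j}\qquad\text{and}\qquad\frac{t^{-\tilde\alpha_j}-t^{-\alpha_j}}{\tilde\alpha_j-\alpha_j},
\]
uniformly in $t\in[1/2,1]$ and in the exponents. The quotient means $-t^{-\alpha_j}\log t$ if $\tilde\alpha_j=\alpha_j$. Because the $A_j$ are disjoint, these $2m+2$ limits are linearly independent in $L^2[1/2,1]$. Their Gram matrix is continuous in the exponents, so by compactness its smallest eigenvalue is bounded below. Hence there is $z_0\in(0,\pi]$ such that
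\[
\sum_j(p_j^2+q_j^2)\le\frac Cz\int_{z/2}^z\Big(\sum_jf_j\Big)^2\dd x\qquad(z\le z_0).
\]
For $z\le z_0$ and $1/2\le t\le\pi/z_0$, the functions $G^z_j$, $\partial_\alpha G^z_j$ and their $t$-derivatives are uniformly bounded. Thus $f_j^2+x^2f_j'^2\le C(p_j^2+q_j^2)$ on $[z/2,\pi z/z_0]$, and on that interval $\varpi\asymp\varpi(z)$. Multiply by $\varpi$, integrate over the interval, and sum over $z=2^{-k}z_0$, $k\ge0$.
\end{proof}

The second lemma handles all regimes at once, through log-concavity. Let $\beta_*=\max_j\sup|\partial_\alpha\beta_j|$, so that $|\phi_j(x)+\log x|\le\beta_*$.

\begin{lemma}\label{lem:moments}
There is a constant $\epsilon>0$ such that the following hold for all $n$, schemes, $\theta$ and $j$.
\begin{enumerate}[(1)]
\item Any function $\phi$ with $|\phi(x)+\log x|\le\beta_*$ has standard deviation at least $c$ under $\Pi_j$. In particular $L_j\ge c$.
\item $\int e^{\epsilon\Lambda_j}\dd\Pi_j\le C$. If $r_j\ge1$, then also $\int e^{\epsilon\Lambda_j}\omega(nx)\dd\Pi_j\le Cr_j^{-1/2}$.
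\item $|\mu_j|+L_j\le C(1+\max_k|s_k|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the density of $y=-\log x$ under $\Pi_j$. Since $h_k\asymp e^{s_k+\alpha_ky}$, we have $p\asymp p_*$, where $p_*$ is the probability density on $[-\log\pi,\infty)$ proportional to
\[
\exp\Big(-y+2\min_k\{s_j-s_k+(\alpha_j-\alpha_k)y\}\Big).
\]
The function $\log p_*$ is concave and $C$-Lipschitz. Let $y_0$ be a mode and $L_*=1/p_*(y_0)$. The Lipschitz property gives $L_*\ge c$. If $p_*(y)=e^{-t}/L_*$, concavity between $y_0$ and $y$ gives
\[
1\ge\frac{|y-y_0|}{L_*}\int_0^1e^{-ts}\dd s\ge\frac{|y-y_0|}{L_*(1+t)} .
\]
Therefore
\begin{equation}\label{eq:tail}
p(y)\le CL_*^{-1}e^{-|y-y_0|/L_*}.
\end{equation}

(1) View $\phi$ as a function of $y$, with mean $\mu$, and let $b=1+2\beta_*$. Then $\phi(y+b)-\phi(y)\ge1$ and $p(y)\le Cp(y+b)$. It follows that
\[
1\le2\int\big\{(\phi(y+b)-\mu)^2+(\phi(y)-\mu)^2\big\}p(y)\dd y\le C\operatorname{Var}_{\Pi_j}[\phi].
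\]

(2) As $p\le C/L_*$, the standard deviation of $y$ is at least $cL_*$. So $L_j\ge cL_*-\beta_*$, which together with (1) gives $L_j\ge cL_*$. By \eqref{eq:tail}, $|\mu_j-y_0|\le CL_*$. Hence $\Lambda_j\le C(1+|y-y_0|/L_*)$, and \eqref{eq:tail} gives $\int e^{\epsilon_0\Lambda_j}\dd\Pi_j\le C$ for some constant $\epsilon_0>0$.

Choose $q\in(1,2)$ with $q(1-\delta)<1$. The function $\omega$ decreases, and $\Pi_j$ has density at most $n/r_j$. Splitting at $x=r_j/n$, we get for $r_j\ge1$
\[
\int\omega(nx)^q\dd\Pi_j\le\omega(r_j)^q+\frac1{r_j}\int_0^{r_j}\omega(t)^q\dd t\le Cr_j^{-q/2}.
\]
H\"older's inequality now proves (2) with $\epsilon=\epsilon_0(1-1/q)$.

(3) The $A_k$ are at positive distance from one another. So for $y\ge y_1:=C(1+\max_k|s_k|)$, the minimum in $p_*$ is attained at the largest $\alpha_k$, and $\log p_*$ has slope at most $-1$. Hence $\mu_j^2+L_j^2=\int\phi_j^2\dd\Pi_j\le Cy_1^2$.
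\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Put $\psi_j=\dot s_j+\dot\alpha_j\phi_j$. Then
\begin{equation}\label{eq:psi}
v^\top\partial_\theta\log h=\sum_jw_j\psi_j,\qquad n\int_0^\pi w_j^2\psi_j^2\dd x=r_j\eta_j^2 .
\end{equation}
The upper bound follows. For the lower bound, apply Lemma~\ref{lem:sep} with $f_j=h_j\psi_j$ and $\varpi=h^{-2}$. The bound $L_j\ge c$ is Lemma~\ref{lem:moments}(1).
\end{proof}

For later use we note that the definition of $\eta_j$ and $L_j\ge c$ imply
\begin{equation}\label{eq:psibound}
|\dot\alpha_j|\le C\eta_j,\qquad|\psi_j|\le\eta_j\Lambda_j,\qquad|x\psi_j'|\le C\eta_j .
\end{equation}

\section{Proof of Theorems~\ref{thm:expansion} and~\ref{thm:LAN}}\label{app:LAN}

\subsection{Notation and structure of the proof}
For a real even function $a$ such that $ah$ is integrable, define the symmetric matrix
\[
T_h(a)=\Sigma_n(h)^{-1/2}\,\Sigma_n(ah)\,\Sigma_n(h)^{-1/2}.
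\]
Everything we need about Toeplitz matrices is contained in the next statement, proved in Appendix~\ref{app:trace}.

\begin{proposition}\label{prop:trace}
Let $h$ be even and positive and satisfy \eqref{eq:class}. Let $a$ be as above and continuously differentiable on $(0,\pi]$, with $\int_0^\pi a^2\omega(nx)\dd x<\infty$. Then, with $C$ depending only on $M$ and $\delta$,
\begin{gather}
\Tr\,T_h(a)^p\le Cn\int_0^\pi a^p\,(1+\omega(nx))\dd x\qquad(p=2,4),\label{eq:trace1}\\
\Big|\Tr\,T_h(a)^2-\frac n\pi\int_0^\pi a^2\dd x\Big|\le Cn\int_0^\pi(a^2+x^2a'^2)\,\omega(nx)\dd x .\label{eq:trace2}
\end{gather}
\end{proposition}

Under $\PP^n_\theta$ the vector $\xi=\Sigma_n(h)^{-1/2}\mathbf Z_n$ is standard Gaussian. For symmetric $B$ let $Q(B)=\xi^\top B\xi-\Tr B$, so that $\E[Q(B)^2]=2\Tr B^2$. For $\tilde\theta\in\Theta$ and $S=T_h(\tilde h/h-1)$ we have
\begin{equation}\label{eq:LR}
\ell_n(\tilde\theta)-\ell_n(\theta)=\tfrac12\xi^\top S(I_n+S)^{-1}\xi-\tfrac12\log\det(I_n+S).
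\end{equation}

\subsection{Proof of Theorem~\ref{thm:expansion}}\label{app:expansion}
Let $u$ be as in (2), $v=\Phi_nu$ and $\tilde\theta=\theta+v$. By Proposition~\ref{prop:rate}, $\sum_jr_j\eta_j^2\le C|u|^2$. So all $\eta_j$ are as small as we wish if the constant $c$ in (2) is small. Put $\chi_j=\log(\tilde h_j/h_j)$. Since $\partial_\alpha^2\log F_j$ is bounded, \eqref{eq:psibound} gives $|\chi_j-\psi_j|\le C\eta_j^2$, and we may assume that
\begin{equation}\label{eq:chi}
|\chi_j|\le C\eta_j\Lambda_j\le\epsilon\Lambda_j/8 .
\end{equation}
Define
\[
a=\sum_jw_j\psi_j,\qquad a_*=\frac{\tilde h}h-1=\sum_jw_j(e^{\chi_j}-1),\qquad E_j=w_je^{\epsilon\Lambda_j/4}.
\]
From \eqref{eq:psibound}, \eqref{eq:chi} and $|xw_j'|\le2Mw_j$ we get
\[
|a|+|xa'|+|a_*|\le C\sum_j\eta_jE_j,\qquad|a_*-a|\le C\sum_j\eta_j^2E_j .
\]
Since $w_j\le1$, Lemma~\ref{lem:moments}(2) gives, for $p=2,4$,
\begin{equation}\label{eq:envelope}
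n\int_0^\pi E_j^p(1+\omega(nx))\dd x\le Cr_j,\qquad n\int_0^\pi E_j^2\,\omega(nx)\dd x\le Cr_j^{1/2}.
\end{equation}
Moreover $\frac n{2\pi}\int_0^\pi a^2\dd x=v^\top\J_nv=|u|^2$. Thus Proposition~\ref{prop:trace} yields, for $A=T_h(a)$ and $S=T_h(a_*)$,
\begin{equation}\label{eq:traces}
\begin{gathered}
\Tr A^2+\Tr S^2\le C|u|^2,\qquad\big|\tfrac12\Tr A^2-|u|^2\big|\le C|u|^2r^{-1/2},\\
\Tr A^4+\Tr S^4+\Tr(S-A)^2\le C\sum_jr_j\eta_j^4\le C|u|^4r^{-1}.
\end{gathered}
\end{equation}
By the Cauchy--Schwarz inequality, the eigenvalues $\gamma_k$ of either $A$ or $S$ satisfy
\begin{equation}\label{eq:cubes}
\sum_k|\gamma_k|^3\le C|u|^3r^{-1/2}.
\end{equation}

The bounds on $A$ alone do not involve $\tilde\theta$, and they hold for all $u\in\R^d$. Now $u^\top\zeta_n=Q(A)/2$ has variance $\frac12\Tr A^2$. After diagonalizing $A$, it is a sum of independent variables $\gamma_k(\xi_k^2-1)/2$. So (1) follows from \eqref{eq:traces}, \eqref{eq:cubes} and the Berry--Esseen theorem.

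For (2), let $\gamma_k$ be the eigenvalues of $S$. If $c$ is small, then
\begin{equation}\label{eq:op}
\max_k|\gamma_k|\le(\Tr S^4)^{1/4}\le C|u|r^{-1/4}\le1/2 .
\end{equation}
We rewrite the right side of \eqref{eq:LR} as
\[
\tfrac12Q(A)+\tfrac12Q(S-A)-\tfrac12Q\big(S^2(I_n+S)^{-1}\big)+\tfrac12\sum_k\Big(\frac{\gamma_k}{1+\gamma_k}-\log(1+\gamma_k)\Big).
\]
By \eqref{eq:traces} and \eqref{eq:op}, the second and third terms have $L^2$ norm at most $C|u|^2r^{-1/2}$. The last term is $-\frac14\Tr S^2+O(\sum_k|\gamma_k|^3)$. Finally, \eqref{eq:traces} gives $|\Tr S^2-\Tr A^2|\le C|u|^3r^{-1/2}$ and $\frac14\Tr A^2=\frac12|u|^2+O(|u|^2r^{-1/2})$. With \eqref{eq:cubes}, this proves (2).\qed

\subsection{Proof of Theorem~\ref{thm:LAN}}
(1) Suppose that $r\to\infty$. For bounded $u_n$, the displacement $\Phi_nu_n$ has $|\dot\alpha_j|\le Cr^{-1/2}$, so $\theta+\Phi_nu_n\in\Theta$ for large $n$. LAN then follows from Theorem~\ref{thm:expansion} and the Cram\'er--Wold device.

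Conversely, suppose that some $r_j$ is bounded along a subsequence, to which we restrict ourselves. As $0\le w_j\le1$, \eqref{eq:trace1} gives
\begin{equation}\label{eq:bounded}
0\le T_h(w_j)\le I_n,\qquad\Tr\,T_h(w_j)^2\le C(1+r_j)\le C_0 .
\end{equation}
Assume that LAN holds with some $\Psi_n$ and $\mathcal I$. Let $\mathbf e$ be the coordinate vector of the $j$-th log-amplitude, and put $u_n=-\Psi_n^{-1}\mathbf e/|\Psi_n^{-1}\mathbf e|$. Along a further subsequence $u_n\to u$, and $\iota:=u^\top\mathcal Iu>0$. Fix $R$ with $2R^2\iota>C_0$, and let $\tilde\theta=\theta+R\Psi_nu_n$. This only lowers the $j$-th amplitude, so $S=-\kappa_nT_h(w_j)$ with $0<\kappa_n<1$. By \eqref{eq:bounded}, the eigenvalues of $S$ satisfy $\sum_k\gamma_k^2\le C_0$.

Put $z_k=\gamma_k/(1+\gamma_k)$. The characteristic function of \eqref{eq:LR} has modulus $\prod_k(1+t^2z_k^2)^{-1/4}$. By LAN, \eqref{eq:LR} is asymptotically normal with variance $R^2\iota$. Hence
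\[
\sum_k\log(1+t^2z_k^2)\longrightarrow2t^2R^2\iota\qquad(t\in\R).
\]
Subtracting the case $t^2=2$ from twice the case $t^2=1$ gives $\sum_k\log\big(1+z_k^4/(1+2z_k^2)\big)\to0$. So $\max_k|z_k|\to0$. The case $t=1$ then shows that $\sum_k\gamma_k^2\to2R^2\iota>C_0$, a contradiction.

(2) The numbers $2r_j/\pi$ are diagonal entries of $\J_n$. So $\Phi_n\to0$ implies $r\to\infty$, and (1) applies. Conversely, let LAN hold with $\Psi_n\to0$. Then $r\to\infty$ by (1). If $\Psi_n^{-1}\Phi_n$ were unbounded, then along a subsequence there would be convergent unit vectors $u_n$ with $\Phi_n^{-1}\Psi_nu_n\to0$. By Theorem~\ref{thm:expansion}, $\ell_n(\theta+\Psi_nu_n)-\ell_n(\theta)$ would tend to zero in probability, although $\mathcal I$ is positive definite. So $\Psi_n^{-1}\Phi_n$ is bounded, and $\Phi_n\to0$.

(3) Let $\tilde\theta$ be obtained by multiplying the $j$-th amplitude by $\sqrt2$. Then $S=T_h(w_j)$. The Kullback--Leibler divergence of $\PP^n_{\tilde\theta}$ from $\PP^n_\theta$ is $\frac12\sum_k(\gamma_k-\log(1+\gamma_k))$, which is at most $C_0/4$ along the subsequence in \eqref{eq:bounded}. So no test between $\theta$ and $\tilde\theta$ has both error probabilities tending to zero, and no estimator is consistent at both points.\qed

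\section{Proof of Proposition~\ref{prop:trace}}\label{app:trace}

In this appendix, constants depend only on $M$ and $\delta$, and integrals without limits are over $[-\pi,\pi]$. Let $\mathcal P_n$ be the span of $e^{\mathrm ikx}$, $0\le k<n$, and let $\mathcal E=\sqrt h\,\mathcal P_n\subset L^2[-\pi,\pi]$. The functions $\sqrt h\,e^{\mathrm ikx}$ have Gram matrix $\Sigma_n(h)$. Hence $T_h(a)$ is the matrix of the form $(f,g)\mapsto\int af\bar g$ in an orthonormal basis $(e_k)$ of $\mathcal E$. The reproducing kernel $k(x,y)=\sum_ke_k(x)\overline{e_k(y)}$ does not depend on the basis, and
\begin{equation}\label{eq:kernel}
k(x,x)=\int|k(x,y)|^2\dd y=h(x)\max_{p\in\mathcal P_n\setminus\{0\}}\frac{|p(x)|^2}{\int|p|^2h}.
\end{equation}

\subsection{Preliminary result}
Write $\|x\|$ for the distance from $x$ to $2\pi\mathbb Z$. Let $I_x=\{y:\|y-x\|\le\sqrt{|x|/n}\}$ if $n|x|\ge4$, and $I_x=\emptyset$ otherwise.

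\begin{lemma}\label{lem:kernel}
For $0<|x|\le\pi$,
\[
\Big|k(x,x)-\frac n{2\pi}\Big|+\int_{[-\pi,\pi]\setminus I_x}|k(x,y)|^2\dd y\le Cn\,\omega(n|x|).
\]
\end{lemma}

\begin{proof}
As $h$ is even, we may take $x>0$. Put $t=nx$ and $D_l(y)=l^{-1}\sum_{k=0}^{l-1}e^{\mathrm iky}$. Recall that $|D_l(y)|\le\min(1,\pi/(l\|y\|))$ and $\int|D_l|^2=2\pi/l$.

\emph{Step 1: a peaking polynomial.} For an integer $l\ge1$ let
\[
q(y)=\Big(\frac{1-e^{\mathrm iy}}{1-e^{\mathrm ix}}\,D_l(y-x)^2\Big)^M .
\]
This is a polynomial in $e^{\mathrm iy}$ of degree at most $2Ml$, and $q(x)=1$. We claim that
\begin{equation}\label{eq:peak}
|q(y)|^2\le\Big(1+\frac\pi{lx}\Big)^{4M}\min\Big(\frac{h(y)}{h(x)},\frac{h(x)}{h(y)}\Big)\qquad(0<|y|\le\pi).
\end{equation}
Let $v=|y|/x$, $R=\sin(|y|/2)/\sin(x/2)$ and $s=\|y-x\|/x$, so that $|v-1|\le s$. If $v\ge1$, then $R\le v\le1+s$. If $v<1$, then $R/v\le\min(1/v,\pi/2)\le1+2(1-v)\le1+2s$. In both cases $R\le(1+s)^2\min(v,1/v)$. Also $(1+s)|D_l(y-x)|\le1+\pi/(lx)$. Thus $|q(y)|\le(1+\pi/(lx))^{2M}\min(v,1/v)^M$. By \eqref{eq:class}, both ratios in \eqref{eq:peak} are at least $\min(v,1/v)^M$. This proves the claim.

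\emph{Step 2: upper bound on the diagonal.} For $p\in\mathcal P_n$ we have $pq\in\mathcal P_{n+2Ml}$, so $|p(x)|^2\le\frac{n+2Ml}{2\pi}\int|pq|^2$. By \eqref{eq:kernel} and \eqref{eq:peak},
\[
k(x,x)\le\frac{n+2Ml}{2\pi}\Big(1+\frac\pi{lx}\Big)^{4M}.
\]
The choice $l=n$ gives $k(x,x)\le Cn$ for $x\ge x_0:=1/(2(M+1)n)$. For $t\ge1$, the choice $l=\lceil\sqrt{n/x}\,\rceil$ has $lx\ge\sqrt t$ and $l\le Cn/\sqrt t$. It gives
\begin{equation}\label{eq:upper}
k(x,x)\le\frac n{2\pi}(1+Ct^{-1/2}).
\end{equation}

\emph{Step 3: the lowest frequencies.} Let $p\in\mathcal P_n$ with $\int|p|^2h=1$. For $x_0\le|y|\le\pi$, Step 2 and \eqref{eq:class} give $|p(y)|^2\le Cn(|y|/x_0)^M/h(x_0)$. So $P=pD_n^M$ satisfies $|P(y)|^2\le Cn/h(x_0)$ for these $y$. Its degree is less than $(M+1)n$, so Bernstein's inequality gives $x_0\sup|P'|\le\frac12\sup|P|$. Hence $\sup|P|\le2\sup_{x_0\le|y|\le\pi}|P(y)|$. For $x\le x_0$ we have $|D_n(x)|\ge\cos1$, and therefore
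\[
k(x,x)\le Cn\,h(x)/h(x_0)\le Cn\,t^{\delta-1}.
\]
Together with Step 2 and \eqref{eq:kernel}, this proves the lemma for $t\le t_0$, where $t_0$ is any fixed constant.

\emph{Step 4: lower bound and concentration.} Let $t\ge t_0\ge4$ and $l=\lceil\sqrt{n/x}\,\rceil$, with $t_0$ so large that $n_1:=n-2Ml\ge n/2$. The function
\[
f(y)=D_{n_1}(y-x)\,q(y)\sqrt{h(y)/h(x)}
\]
belongs to $\mathcal E$, and $f(x)=1$. By \eqref{eq:peak}, $|f(y)|^2\le(1+Ct^{-1/2})|D_{n_1}(y-x)|^2$. Consequently
\[
\int|f|^2\le\frac{2\pi}n(1+Ct^{-1/2}),\qquad\int_{[-\pi,\pi]\setminus I_x}|f|^2\le\frac C{n^2\sqrt{x/n}}=\frac C{n\sqrt t}.
\]
Since $k(x,x)\ge1/\int|f|^2$, the first inequality and \eqref{eq:upper} give the estimate on the diagonal. Let $f_*=k(\cdot,x)/k(x,x)$. The function $f-f_*\in\mathcal E$ vanishes at $x$, so it is orthogonal to $f_*$. By \eqref{eq:upper},
\[
\int|f-f_*|^2=\int|f|^2-\frac1{k(x,x)}\le\frac C{n\sqrt t}.
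\]
So the integral of $|f_*|^2$ outside $I_x$ is at most $C/(n\sqrt t)$. Multiplying by $k(x,x)^2\le Cn^2$ ends the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trace}}
Choose $(e_k)$ to diagonalize the form. The eigenvalues of $T_h(a)$ are then $\int a|e_k|^2$. Jensen's inequality gives $\Tr\,T_h(a)^p\le\int a(x)^pk(x,x)\dd x$, and Lemma~\ref{lem:kernel} yields \eqref{eq:trace1}.

Next, $\Tr\,T_h(a)^2=\iint a(x)a(y)|k(x,y)|^2\dd x\dd y$. By \eqref{eq:kernel}, this equals
\[
\int a(x)^2k(x,x)\dd x-\frac12\iint(a(x)-a(y))^2|k(x,y)|^2\dd x\dd y .
\]
By Lemma~\ref{lem:kernel}, the first term differs from $\frac n\pi\int_0^\pi a^2$ by at most $Cn\int_0^\pi a^2\omega(nx)\dd x$. The same bound holds for the part of the double integral where $y\notin I_x$ and $x\notin I_y$. To see this, use $(a(x)-a(y))^2\le2a(x)^2+2a(y)^2$, symmetry and Lemma~\ref{lem:kernel}.

By symmetry, it remains to treat the pairs with $y\in I_x$. For these, $\big||y|-|x|\big|\le\sqrt{|x|/n}\le|x|/2$. Let $U_x=[|x|/2,3|x|/2]\cap(0,\pi]$. Since $a$ is even, the Cauchy--Schwarz inequality gives
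\[
(a(x)-a(y))^2\le\sqrt{|x|/n}\int_{U_x}a'(z)^2\dd z\le\frac C{|x|}\int_{U_x}z^2a'(z)^2\omega(nz)\dd z .
\]
Integrate against $|k(x,y)|^2\dd y$, whose mass is at most $Cn$, and then over $x$. For each $z$, the integral of $1/|x|$ over $\{x:z\in U_x\}$ is at most $2\log3$. So these pairs contribute at most $Cn\int_0^\pi z^2a'(z)^2\omega(nz)\dd z$. This proves \eqref{eq:trace2}.\qed

\section{Explicit expressions of the efficient variances}\label{app:variance}

\subsection{Proof of Proposition~\ref{prop:variance}}
By \eqref{eq:psi} and the Schur complement formula, $2\pi/(nV_n)$ is the squared distance in $L^2(0,\pi)$ from $w_0\,\partial_H\log f_H$ to the span of $w_0$, $w_1$ and $w_1\partial_K\log g$. As $\rho_n\to\infty$, we have $w_1\to1$ and $\rho_nw_0\to f_H/g\asymp x^{-\Diamond}$, with $\rho_nw_0\le f_H/g$.

If $\Diamond<1/2$, dominated convergence shows that these four functions, the first two multiplied by $\rho_n$, converge in $L^2$. Their limits are linearly independent by Lemma~\ref{lem:sep}. This proves (3).

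Let $\Diamond\ge1/2$. By Fatou's lemma $\rho_n^2\int_0^\pi w_0^2\to\infty$, so $\Pi_0([z,\pi])\to0$ for each $z>0$. On the other hand $\Pi_1((0,z))\le Cz$. By \eqref{eq:psibound} and Lemma~\ref{lem:moments}(2), a set $U$ carries at most a fraction $C\,\Pi_j(U)^{1/2}$ of $\int w_j^2\psi_j^2$. Splitting $(0,\pi]$ at a small $z$, we see that the cosine of the angle between $w_0\psi_0$ and $w_1\psi_1$ tends to zero, uniformly in $v$. Hence, uniformly in $v$,
\begin{equation}\label{eq:block}
v^\top\J_nv=\frac{1+o(1)}{2\pi}\big(r_0\eta_0^2+r_1\eta_1^2\big).
\end{equation}
It follows that $V_n^{-1}\sim\frac2\pi r_0L_0^2$, whether or not $K$ and $\tau$ are known.

If $\Diamond>1/2$, substitute $x=\lambda_nt$. Then $w_0\to(1+t^\Diamond)^{-1}$ with $w_0\le C(1+t^\Diamond)^{-1}$, and $\phi_0+\log\lambda_n+\log t$ tends boundedly to a constant. Moreover $\int_0^\infty t^{s-1}(1+t^\Diamond)^{-2}\dd t=G(s)$ for $0<s<2\Diamond$. Dominated convergence gives $r_0\sim n\lambda_nG(1)$ and $L_0^2\to(\log G)''(1)$, which proves (1).

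If $\Diamond=1/2$, let $l_n=\log(1/\lambda_n)$ and substitute $x=\lambda_n^z$. The measure $w_0^2\dd x/(\lambda_nl_n)$ becomes $(xw_0^2/\lambda_n)\dd z$ on $z\ge-\log\pi/l_n$. For large $n$ this density is at most $C\min(1,e^{1-z})$, and it converges almost everywhere to the indicator of $(0,1)$. Since $\phi_0=l_nz+O(1)$, we obtain
\begin{equation}\label{eq:critical}
r_0\sim n\lambda_nl_n,\qquad\mu_0\sim l_n/2,\qquad L_0^2\sim l_n^2/12 .
\end{equation}
This proves (2).\qed

\subsection{Proof of the second part of Corollary~\ref{cor}}
Here $\Diamond=1/2$ and $\lambda_n=\kappa^2/n$ with $\kappa=\sigma^2c_H/(\tau^2c_{H'})$. So $r_0\sim\kappa^2\log n$ and $r_1\asymp n$, and Theorem~\ref{thm:MLE} applies. Take $v_1=t_1(\log n)^{-3/2}$ and $v_2=t_2(\log n)^{-1/2}$. By \eqref{eq:critical},
\[
\frac{r_0\eta_0^2}{2\pi}\longrightarrow\frac{2\kappa^2}\pi\Big(\frac{t_1^2}3-t_1t_2+t_2^2\Big).
\]
By \eqref{eq:block}, the limiting covariance is the inverse of the matrix of this form, which is the stated matrix. The delta method replaces $\log(\hat\sigma_n/\sigma)$ by $\hat\sigma_n/\sigma-1$.\qed

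\section{Proof of Theorem~\ref{thm:MLE}}\label{app:MLE}

We take $n$ large, and describe $\tilde\theta=\theta+v$ by the coordinates
\[
z=\big(\sqrt{r_j}\,L_j\dot\alpha_j,\ \sqrt{r_j}\,(\dot s_j+\mu_j\dot\alpha_j)\big)_{0\le j\le m},\qquad|z|^2=\sum_jr_j\eta_j^2 .
\]
By Proposition~\ref{prop:rate}, $z$ is a linear function of $u=\Phi_n^{-1}v$ with $|z|\asymp|u|$. If some $K_j$ are known, the corresponding coordinates of $z$ are omitted and nothing else changes.

In these coordinates $\Theta$ is a product of intervals whose lengths tend to infinity. Tile it by boxes with sides in $[1,2]$, and let $\mathcal U_n$ be the union of the boxes that meet $\Theta^n$. Lemma~\ref{lem:moments}(3) gives $|\mu_j|+L_j\le CB_n$, so
\begin{equation}\label{eq:etamax}
\eta_j\le CB_n\quad\text{on }\mathcal U_n .
\end{equation}
For bounded $z$, the log-amplitudes move by $O(B_nr^{-1/2})=o(B_n)$. Hence every fixed ball in $z$ is eventually contained in $\Theta^n$. We write $\LL(z)=\exp(\ell_n(\tilde\theta)-\ell_n(\theta))$ and
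\[
a=\frac{\tilde h-h}{\tilde h+h},\qquad a_j=\frac{\tilde h_j-h_j}{\tilde h+h},\qquad D^2=n\int_0^\pi a^2\dd x .
\]

\subsection{Separation of distant parameters}

\begin{lemma}\label{lem:global}
For every $\tilde\theta\in\Theta$,
\[
\E^n_\theta[\LL^{1/2}]\le Ce^{-cD^2},\qquad\tilde r_j\le C(r_j+D^2),\qquad D^2\ge c\sum_jr_j\min(\eta_j^2,1).
\]
\end{lemma}

\begin{proof}
The function $\bar h=(h+\tilde h)/2$ satisfies \eqref{eq:class}. Let $B=T_{\bar h}(a)$. After whitening by $\Sigma_n(\bar h)$, the two covariance matrices become $I_n\pm B$. Therefore
\[
\E^n_\theta[\LL^{1/2}]=\det(I_n-B^2)^{1/4}\le\exp(-\tfrac14\Tr B^2).
\]
With $f_j=\tilde h_j-h_j$ we have $|xa'|\le\sum_j(|xf_j'|+M|f_j|)/(h+\tilde h)$. Apply Lemma~\ref{lem:sep} with $\varpi=\omega(nx)/(h+\tilde h)^2$, and use $|a|\le1$. For every $t>0$ this gives
\[
n\int_0^\pi(a^2+x^2a'^2)\omega(nx)\dd x\le Cn\int_0^\pi a^2\omega(nx)\dd x\le C\omega(t)D^2+C\int_0^t\omega .
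\]
Taking for $t$ a large constant, we get $\Tr B^2\ge D^2/(2\pi)-C$ from \eqref{eq:trace2}. This proves the first inequality.

Lemma~\ref{lem:sep} with $\varpi=(h+\tilde h)^{-2}$ gives $n\int_0^\pi a_j^2\le CD^2$. Let $\chi_j=\log(\tilde h_j/h_j)$. From $2h_j/(h+\tilde h)=w_j(1-a)$ and $2\tilde h_j/(h+\tilde h)=\tilde w_j(1+a)$ we deduce
\[
|\tilde w_j-w_j|\le2|a_j|+2|a|,\qquad w_j|\tanh(\chi_j/2)|\le2|a_j|+|a| .
\]
The first of these gives the bound on $\tilde r_j$. The second gives
\begin{equation}\label{eq:tanh}
r_j\int\tanh^2(\chi_j/2)\dd\Pi_j\le CD^2 .
\end{equation}
Now $\chi_j=\dot s_j+\dot\alpha_j\phi$, where $\phi$ is an average of the functions $\partial_\alpha\log F_j(\alpha,\cdot)$. By Lemma~\ref{lem:moments}(1), $\|\chi_j\|_{L^2(\Pi_j)}\ge c|\dot\alpha_j|$. Since $|\chi_j-\psi_j|\le C|\dot\alpha_j|$ and $\|\psi_j\|_{L^2(\Pi_j)}=\eta_j$, it follows that $\|\chi_j\|_{L^2(\Pi_j)}\ge c\eta_j$. Also $\|\chi_j\|_{L^4(\Pi_j)}\le C\eta_j$, by \eqref{eq:psibound} and Lemma~\ref{lem:moments}(2). The Paley--Zygmund inequality gives $\Pi_j(|\chi_j|\ge c\eta_j)\ge c$. With \eqref{eq:tanh}, this proves the last inequality.
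\end{proof}

\subsection{Information at the alternative}
Let $\mathcal F(z)=\E^n_{\tilde\theta}|\nabla_z\log\LL(z)|^2$. We claim that, for a small constant $c_0$,
\begin{equation}\label{eq:F}
\mathcal F(z)\le C\quad\text{if }|z|\le c_0r^{1/4},\qquad\mathcal F(z)\le CB_n^2(1+D^2)\quad\text{for all }z\in\mathcal U_n .
\end{equation}
The derivative of $\log\tilde h_j$ in either coordinate of the $j$-th pair is a function $\psi$ with $|\psi|\le Cr_j^{-1/2}\Lambda_j$. That coordinate contributes $\frac12\Tr\,T_{\tilde h}(\tilde w_j\psi)^2$ to $\mathcal F$.

If $|z|\le c_0r^{1/4}$, then \eqref{eq:op} gives $\Sigma_n(\tilde h)\ge\frac12\Sigma_n(h)$. So the contribution is at most $2\Tr\,T_h(w_je^{\chi_j}\psi)^2$. By \eqref{eq:chi}, $|w_je^{\chi_j}\psi|\le Cr_j^{-1/2}E_j$, and \eqref{eq:trace1} and \eqref{eq:envelope} bound the trace by $C$.

In general, $\Lambda_j\le CB_n(1+\log^+(1/(nx)))$. Apply \eqref{eq:trace1} with $\tilde h$, and use $\tilde w_j\le1$ for $x\le1/n$. The contribution is then at most $CB_n^2(1+\tilde r_j)/r_j$, and Lemma~\ref{lem:global} completes the proof of \eqref{eq:F}.

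\subsection{Conclusion}
Let $p=d+1$ and $\mathcal G(z)=\E^n_\theta[\LL^{3/4}(1+|\nabla\log\LL|^p)]$. Under $\PP^n_{\tilde\theta}$, the components of $\nabla\log\LL$ are centered Gaussian quadratic forms, so their $L^{2p}$ and $L^2$ norms are comparable. Write $\LL^{3/4}=\LL^{1/4}\LL^{1/2}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:global} give
\[
\mathcal G(z)\le Ce^{-cD^2}(1+\mathcal F(z))^{p/2}.
\]
If $|z|\le c_0r^{1/4}$, then all $\eta_j\le1$, so $D^2\ge c|z|^2$ and $\mathcal G(z)\le Ce^{-c|z|^2}$. Elsewhere in $\mathcal U_n$, Lemma~\ref{lem:global} gives $D^2\ge c\min(|z|^2,r)\ge c\sqrt r$. By \eqref{eq:etamax} it also gives $D^2\ge c|z|^2/B_n^2$. Hence, there,
\[
\mathcal G(z)\le CB_n^p\exp\big(-c\sqrt r-c|z|^2/B_n^2\big).
\]
For each $k\ge0$ we obtain, using \eqref{eq:growth},
\begin{equation}\label{eq:G}
\int_{\mathcal U_n}(1+|z|)^k\mathcal G(z)\dd z\le C_k\big(1+B_n^{p+d+k}e^{-c\sqrt r}\big)=O(1).
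\end{equation}

Since $p>d$, Sobolev's inequality applied to $\LL^{3/(4p)}$ on a box $U$ of the tiling gives
\[
\PP^n_\theta\big(\sup_U\LL\ge1\big)\le\E^n_\theta\big[\sup_U\LL^{3/4}\big]\le C\int_U\mathcal G(z)\dd z .
\]
The maximizer lies in a box on which $\sup\LL\ge\LL(0)=1$. Summing over the boxes and using \eqref{eq:G}, we find that every moment of $\hat u_n=\Phi_n^{-1}(\hat\theta_n-\theta)$ is bounded.

Fix $R>0$ and regard $\LL$ as a function of $u$. By \eqref{eq:G} and Morrey's inequality, the $(1-d/p)$-H\"older norm of $\LL^{3/(4p)}$ on $\{|u|\le R\}$ is bounded in probability. As $\zeta_n$ is tight, the same holds for $\exp\{\frac3{4p}(u^\top\zeta_n-\frac12|u|^2)\}$ and for its reciprocal. The pointwise convergence in Theorem~\ref{thm:expansion} is therefore uniform:
\[
\Omega_n:=\sup_{|u|\le R}\big|\log\LL-u^\top\zeta_n+\tfrac12|u|^2\big|\longrightarrow0\quad\text{in probability.}
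\]
On the event $\{|\hat u_n|\le R,\ |\zeta_n|\le R\}$, comparing the likelihood at $\hat u_n$ and at $\zeta_n$ gives $|\hat u_n-\zeta_n|^2\le4\Omega_n$. Both sequences are tight and $R$ is arbitrary, so $\hat u_n=\zeta_n+o_{\PP^n_\theta}(1)$. Convergence in law follows, and the moment bounds give convergence of moments.

Finally, let $u_n$ be any convergent sequence. By Le Cam's third lemma, $\hat u_n-u_n$ converges in law to $\mathcal N(0,I_d)$ under $\PP^n_{\theta+\Phi_nu_n}$. This gives equality in \eqref{eq:minimax} for bounded continuous losses.\qed

\end{document}
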